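\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Swollen and Collapsed Regimes of Self-Attracting Walks: Rigorous Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove swelling and collapse of self-attracting walks over long time windows, in dimensions where neither had been established. For weak attraction $u$ in $d=3$, the mean square end-to-end distance and the mean number of visited sites follow the random walk laws, $\nu=1/2$ and $k=1$, up to times $\exp(cu^{-1/4})$. This excludes a crossover to collapse at any inverse power of $u$. For strong attraction in $d=2$ we obtain $\nu=1/3$ and $k=2/3$ for $e^u\ll t\le e^{Ku}$, with $K$ arbitrary, together with the exact amplitudes and the shape of the cluster. In every $d\ge2$ the corresponding laws, with $\nu=1/(d+1)$ and $k=d/(d+1)$, hold for $e^u\ll t\ll e^{(3+2/d)u}$. The limit $t\to\infty$ at fixed $u$ remains open.
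\end{abstract}

\maketitle

A polymer in a poor solvent shrinks when attraction overcomes entropy, and the change occurs at a sharp $\Theta$ point~\cite{deGennes}. Ordemann \textit{et al.}~\cite{OBHB} proposed a kinetic counterpart of this transition for a random walk that prefers the sites it has already seen. Their evidence came from simulations and scaling arguments. Since then the problem has attracted much mathematical work, but in two and three dimensions neither the swollen nor the collapsed behavior has been derived from the rules of the walk.

We consider the self-attracting walk (\textit{SATW})~\cite{Sapoz} on $\mathbb Z^d$. It starts at the origin and chooses among its nearest neighbors with weight $e^u$ for a visited site and weight $1$ for a new one. We call this the site rule. In the bond rule, or once-reinforced walk~\cite{Davis}, the weight $e^u$ goes to the bonds already crossed. Let $X_t$ be the position after $t$ steps, $R(t)=|X_t|$, and let $S(t)$ be the number of visited sites. The exponents are defined by
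\begin{equation}
\langle R^2(t)\rangle\sim t^{2\nu},\qquad \langle S(t)\rangle\sim t^k .
\end{equation}

According to Ref.~\cite{OBHB}, $\nu=1/2$ and $k=1$ below a critical attraction $u_{\mathrm c}$, while $\nu=1/(d+1)$ and $k=d/(d+1)$ above it. Foster \textit{et al.}~\cite{FGP} confirmed the transition numerically in $d=3$ and argued that $u_{\mathrm c}=0$ in $d=2$. The rigorous results concern the bond rule. Elboim and Kozma~\cite{EK} proved diffusive behavior at small $u$ for $d\ge6$, and Collevecchio and Tarr\`es~\cite{CT} reached $d\ge4$. Both proofs use the rarity of encounters with the distant past. This fails in $d=3$, where two stretches of length $t$ meet about $\sqrt t$ times, and a direct comparison with the ordinary walk reaches only $t\ll u^{-2}$. On the collapsed side, Bou-Rabee and Peres~\cite{BP} proved $\langle S(t)\rangle\ge c(te^{-u})^{d/(d+1)}$ and showed that the power of $e^u$ in this uniform bound cannot be improved. The matching upper bound and a limit shape are conjectured~\cite{Beffara}.

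In this Letter we prove the following two statements, which are compared with earlier work in Table~\ref{table}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.

\medskip
\noindent\textbf{(A)} \textit{Let $d\ge3$, with either rule. For $0<u\le c$ and $2\le t\le\exp(cu^{-1/4})$,}
\begin{subequations}\label{swollen}
\begin{align}
\bigl|\langle R^2(t)\rangle-t\bigr|&\le Cu\,t\ln^3t ,\label{swR}\\
\bigl|\langle S(t)\rangle-\langle S(t)\rangle_{u=0}\bigr|&\le C\sqrt u\;t .\label{swS}
\end{align}
\end{subequations}
\textit{The walk can be coupled to an ordinary random walk $Y$ so that $\langle\max_{s\le t}|X_s-Y_s|\rangle\le Cu^{1/4}\sqrt t$.}
\medskip

Since $\langle S(t)\rangle_{u=0}\ge ct$, all relative errors are $O(u^{1/4})$ throughout the window.

For the second statement, give the bonds independent exponential weights $\xi_e$ of mean one. Let $\mathcal T(x,y)$ be the least total weight of a path from $x$ to $y$. By the shape theorem~\cite{CD}, there is a norm $\mu$ with $\mathcal T(0,x)=\mu(x)+o(|x|)$ almost surely. Its unit ball $\mathcal B$, of volume $|\mathcal B|$, is the limit shape of Eden growth.

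\medskip
\noindent\textbf{(B)} \textit{Let $d\ge2$, with the site rule. Let $u\to\infty$ and $te^{-u}\to\infty$. Assume that $te^{-(3+2/d)u}\to0$, or that $d=2$ and $t\le e^{Ku}$ for some fixed $K$. Put}
\begin{equation}
r=\left[\frac{(d+1)\,t\,e^{-u}}{2d\,|\mathcal B|}\right]^{1/(d+1)} .
\end{equation}
\textit{With probability tending to one, the visited cluster contains all sites of $[1-o(1)]r\mathcal B$, is contained in $[1+o(1)]r\mathcal B$, and}
\begin{subequations}\label{collapsed}
\begin{align}
S(t)&=[1+o(1)]\,|\mathcal B|\,r^d ,\\
\frac1t\sum_{s\le t}R^2(s)&=[1+o(1)]\,\frac{d+1}{d+3}\,\frac{r^2}{|\mathcal B|}\int_{\mathcal B}|x|^2\,dx .
\end{align}
\end{subequations}

The case of arbitrary $K$ uses a recent preprint~\cite{OAI}, which proves that in $d=2$ the set $\mathcal B$ is strictly convex with a $C^1$ boundary. Nothing else depends on that result.

\begin{table}[b]
\begin{tabular}{l||l|l}
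 & Earlier (bond rule) & Present work\\ \hline\hline
small $u$, $d\ge4$ & diffusive for all $t$ \cite{EK,CT} & site rule included, for $t\le e^{cu^{-1/4}}$\\
small $u$, $d=3$ & $t\ll u^{-2}$ (elementary) & $\nu=1/2$, $k=1$ for $t\le e^{cu^{-1/4}}$, both rules\\ \hline
large $u$, $d=2$ & lower bounds for all $t$ \cite{BP} & amplitudes and shape for $e^u\ll t\le e^{Ku}$, site rule\\
large $u$, $d\ge3$ & lower bounds for all $t$ \cite{BP} & the same for $e^u\ll t\ll e^{(3+2/d)u}$\\
\end{tabular}
\caption{Rigorous results for the two regimes of the \textit{SATW}.}
\label{table}
\end{table}

\bigskip

We first prove (A). The idea is to bound the effect of a single step on the mean position at a much later time. We compare two choices of that step by running a walk and its mirror image until they meet. The interactions of each copy with its own path then agree exactly by symmetry. An older bond at distance $\varrho$ is met beforehand with probability $O(\varrho^{-2})$, and the sum of $\varrho^{-2}$ over a random walk path grows only logarithmically. Coupling by reflection is classical~\cite{LR}. An induction over time scales that keeps the past sparse is also used in Refs.~\cite{EK,CT}.

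A \textit{trail} is a finite set of bonds. Let $p_A(x,y)$ be the probability of the step $x\to y$ when the bonds of the trail $A$ count as crossed and their ends as visited. Write $|x-e|$ for the distance from $x$ to the nearer end of the bond $e$, and say that $x$ touches $e$ if $|x-e|\le1$. We use only that $p_\emptyset$ is uniform, that the rule respects the lattice symmetries, and that
\begin{equation}\label{local}
\sum_y|p_A(x,y)-p_B(x,y)|\le Cu\,\mathbf 1\{x\text{ touches }A\triangle B\}.
\end{equation}
Let $E^A_x$ denote the average for a walk started at $x$ with initial trail $A$, and let $V_s$ be the set of bonds it crosses in $s$ steps. Define
\begin{align}
m_j(x,A)&=E^A_xX_j=x+\chi_j(x,A),\\
D_j(A)&=\sup_{x}\ \max_{y,y'\sim x}\bigl|\chi_j(y,A\cup xy)-\chi_j(y',A\cup xy')\bigr|,\\
\|A\|&=\sup_{z\in\mathbb Z^d}\sum_{e\in A}(1+|z-e|)^{-2}.
\end{align}
By Eq.~(\ref{local}), $|\chi_j|$ and $D_j$ are at most $Cuj$. By symmetry, $\chi_j(x,\emptyset)=0$. The quantity $\|A\|$ is subadditive, and equals one for a single bond.

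Let $T$ be a power of two, larger than a suitable constant, and set
\begin{equation}
L=\ln T,\qquad \kappa=C_1L,\qquad \Lambda_0=C_2L^3,\qquad \delta=C_3u\Lambda_0,\qquad \delta'=\delta+\sqrt u .
\end{equation}
The numbers $C_1,C_2,C_3$ are fixed below, and the constants in steps (i)--(v) do not depend on them. We assume that $uL^4$ is small, so that $\delta'L$ is as small as needed. Let $H(n,\Lambda)$ be the statement
\begin{equation}
D_j(A)\le\delta\quad\text{and}\quad|\chi_j(x,A)|\le\delta\sqrt j\qquad\text{for all }x,\ j\le n,\ \|A\|\le\Lambda .
\end{equation}
Clearly $H(1,\Lambda_0)$ holds. In steps (i)--(v) we assume $H(n/2,\Lambda)$, with $n\le T$ a power of two and $3\kappa\le\Lambda\le\Lambda_0$. We shall double the time at the price of a smaller $\Lambda$.

(i) Start a walk at $x$ with an initial trail satisfying $\|A\|\le\Lambda-2\kappa$. Couple it step by step to an ordinary walk $Y$, so that each pair of steps differs with conditional probability at most $Cu$. Let $\zeta$ be the first time at which $\|V_s\|>\kappa$. The \textit{modified walk} follows the rule until time $\min(\zeta,n)$ and copies the steps of $Y$ afterwards. Steps (i)--(iv) concern the modified walk. We claim that, counted from any stopping time and conditionally on the past,
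\begin{equation}\label{couple}
E\max_{s\le j}\bigl|(X_s-X_0)-(Y_s-Y_0)\bigr|\le C\delta'\sqrt j\qquad\text{for all }j .
\end{equation}

Let $j\le n/2$ and $M_s=m_{j-s}(X_s,A\cup V_s)$. Stopped at $\min(\zeta,n)$, the process $M-Y$ is a martingale. The random part of its increment has two terms. One is the difference of the two steps. The other is the new value of $\chi$, which varies by at most $D_{j-s-1}(A\cup V_s)\le\delta$. The conditional variance is therefore at most $C(u+\delta^2)$. Since $|M_s-X_s|\le\delta\sqrt j$, Doob's inequality gives Eq.~(\ref{couple}). For larger $j$, two intervals of length $n/2$ suffice, because $X-Y$ is constant after time $n$.

(ii) A \textit{block} of integer radius $\rho\ge1$ starts at the current site $w$, where we also restart $Y$. It ends after $\rho^2$ steps, or earlier if $X$ or $Y$ reaches distance $\rho$ from $w$. By Eq.~(\ref{couple}) its duration $\sigma$ obeys
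\[
\rho\,P(\sigma<\rho^2)\le E|Y_\sigma-w|+C\delta'\rho\le\sqrt{E\sigma}+\rho/4 .
\]
Either $P(\sigma=\rho^2)\ge1/2$ or $\sqrt{E\sigma}\ge\rho/4$, so $E\sigma\ge\rho^2/16$.

Let $\Delta$ be the generator of $Y$. Suppose that $\Delta\phi\le-a\le0$ at the sites closer than $\rho$ to $w$, and that $\phi$ has Lipschitz constant $b$ on these sites and their neighbors. Optional stopping for $\phi(Y)$ and Eq.~(\ref{couple}) give
\begin{equation}\label{block}
E\phi(X_\sigma)\le\phi(w)-a\rho^2/16+C\delta'b\rho .
\end{equation}

(iii) Fix a site $z$ and let $q(w)=(q_0^2+|w-z|^2)^{1/2}$, with $q_0$ a large constant. For $1/2\le\alpha\le1-1/L$, the continuum Laplacian of $q^{-\alpha}$ is
\[
-\alpha q^{-\alpha-4}\bigl[(d-2-\alpha)q^2+(2+\alpha)q_0^2\bigr].
\]
The lattice correction is $O(q^{-\alpha-4})$. As $d\ge3$, we obtain $-\Delta q^{-\alpha}\ge cq^{-\alpha-2}(1-\alpha+q^{-2})$. Cut the walk into successive blocks of radius $\lfloor q/4\rfloor$, and let $q_i$ be the value of $q$ at the start of block $i$. Equation~(\ref{block}) yields
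\begin{equation}\label{radial}
E\bigl[q_{i+1}^{-\alpha}\,\big|\,\text{past}\bigr]\le q_i^{-\alpha}\bigl[1-c(1-\alpha+q_i^{-2})\bigr].
\end{equation}

First take $\alpha=1/2$ and $|z-x|\le2T$. Up to time $n$ we have $q\le CT$. Hence block $i$ starts by time $n$ with probability at most $C\sqrt T(1-c)^i$. Each block adds at most $C$ to $\sum_{e\in V_n}(1+|z-e|)^{-2}$. For $|z-x|>2T$ this sum is at most one. A union bound over $z$ shows that, for $C_1$ large,
\begin{equation}\label{sparse}
P(\zeta\le n)\le T^{-2}.
\end{equation}

Next take $\alpha=1-1/L$ and sum Eq.~(\ref{radial}) over $i$. A block that comes within distance one of $z$ has bounded $q_i$ and bounded duration. Also $q^{1/L}\le C$ whenever $z$ can be approached by time $n$. The mean time spent within distance one of $z$ before time $n$ is thus at most $C/(1+|x-z|)$. The same holds from any stopping time, with $x$ the current position.

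Let $N_B(\tau)$ count the times $s<\tau$ at which $X_s$ touches a given trail $B$. Then
\begin{equation}\label{contact1}
EN_B(n)\le C\sum_{e\in B}(1+|x-e|)^{-1}.
\end{equation}
Now let $\tau\le n$ be a stopping time. Suppose that, for some $g\ge1$ and every $\varrho$, the walk reaches distance $\varrho$ from $x$ before $\tau$ with probability at most $g/\varrho$. For each $e\in B$, restart the walk when it reaches distance $|x-e|/2$. This gives
\begin{equation}\label{contact2}
EN_B(\tau)\le Cg\|B\| .
\end{equation}
For a fixed time $\tau=j$, Eq.~(\ref{couple}) allows $g=C\sqrt j$.

(iv) Let $y\ne y'$ be neighbors of a site $x$. Put $\mathbf n=y-x$ if they are opposite and $\mathbf n=y-y'$ otherwise, and define the height $h(w)=(w-x)\cdot\mathbf n$. Reflection in the plane $h=0$ is a lattice symmetry which exchanges $y$ and $y'$. We have $h(y)=1$, and each step changes $h$ by $0$ or $\pm1$.

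Start the walk at $y$ with the trail $\{xy\}$. Let $\tau$ be the smaller of a given $j\le n$ and the hitting time of the plane. Use blocks of radius $\max(1,\lfloor h/4\rfloor)$, so that the plane can be hit only at the end of a block. With $\alpha=1-1/L$ we have $-\Delta h^\alpha\ge ch^{\alpha-2}/L$ for $h\ge1$. By Eq.~(\ref{block}), a block starting at height $h_i$ lowers the mean of $h^\alpha$ by at least $ch_i^\alpha/L$. Hence $E\sum_ih_i^\alpha\le CL$. A block starting before time $n$ adds at most $Ch_i\le Ch_i^\alpha$ to $\sum_s1/h(X_s)$. Therefore
\begin{equation}\label{height}
E\sum_{s<\tau}\frac1{h(X_s)}\le CL .
\end{equation}

For $2\le\varrho\le2T$, stop when a block ends on the plane or at distance at least $\varrho$ from $x$. Until then all sites involved are closer than $2\varrho$ to $x$. Consider
\[
\phi(w)=\frac{C'h^\alpha}{\varrho}+\frac{|w-x|^2-d\,h^2/|\mathbf n|^2}{\varrho^2}.
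\]
For a large constant $C'$ we have $\phi\ge|w-x|^2/\varrho^2$ in this region. The second term is harmonic for $Y$ and has Lipschitz constant $C/\varrho$. Its error $C\delta'h_i/\varrho$ in Eq.~(\ref{block}) is smaller than the decrease of the first term. So $\phi$ is a supermartingale along the blocks, and distance $2\varrho$ is reached before $\tau$ with probability at most $\phi(y)\le C/\varrho$. Thus Eq.~(\ref{contact2}) holds for this $\tau$ with $g=C$.

(v) We return to the true walk. Let $\mathcal D(\lambda)$ be the supremum of $D_j(A)$ over $j\le n$ and $\|A\|\le\lambda$. Take $B\subset A$ with $\|B\|\le\Lambda-2\kappa$. Run the walk with initial trail $B$, but evaluate $m_{j-s}(X_s,A\cup V_s)$ along it. The conditional mean of the increment is
\[
\sum_y\bigl[p_{B\cup V_s}-p_{A\cup V_s}\bigr](X_s,y)\;m_{j-s-1}(y,A\cup V_s\cup X_sy).
\]
It vanishes unless $X_s$ touches $A\setminus B$. The bracket sums to zero over $y$, so the whole sum is at most $Cu[1+D_{j-s-1}(A\cup V_s)]$ in size. For any stopping time $\tau\le j\le n$ we get
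\begin{equation}\label{duhamel}
\bigl|m_j(x,A)-E^B_x\,m_{j-\tau}(X_\tau,A\cup V_\tau)\bigr|
\le Cu\bigl[1+\mathcal D(\|A\|+\kappa)\bigr]\bigl[1+EN_{A\setminus B}(\tau)\bigr].
\end{equation}
Here $N$ refers to the modified walk. The event $\zeta\le n$ contributes at most $CuT^2\cdot T^{-2}$ by Eq.~(\ref{sparse}).

Now let $\|A\|\le\lambda\le\Lambda-2\kappa$, and abbreviate $Q=u\Lambda_0[1+\mathcal D(\lambda+3\kappa)]$. Take the true walk from $y$ with trail $\{xy\}$, and $\tau$ as in (iv). Put $U=\{xy\}\cup V_\tau$, and denote mirror images by a bar. Then $\bar X$ has exactly the law of the walk from $y'$ with trail $\{xy'\}$. Applying Eqs.~(\ref{duhamel}) and (\ref{contact2}) to both copies, we find
\begin{equation}\label{mirror}
m_j(y,A\cup xy)-m_j(y',A\cup xy')
=E\bigl[m_{j-\tau}(X_\tau,A\cup U)-m_{j-\tau}(\bar X_\tau,A\cup\bar U)\bigr]+O(Q).
\end{equation}

If $\tau=j$, the bracket equals $X_\tau-\bar X_\tau$. If $\tau<j$, then $X_\tau=\bar X_\tau$, and we compare both terms with $m_{j-\tau}(X_\tau,A)$. When $\zeta>n$, we use Eq.~(\ref{duhamel}) over the whole remaining time, with $A$ as the smaller trail, together with Eq.~(\ref{contact1}). Since $X_\tau$ lies on the plane,
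\[
\sum_{e\in U}(1+|X_\tau-e|)^{-1}\le1+\sqrt2\sum_{s<\tau}\frac1{h(X_s)},
\]
and the same holds for $\bar U$. By Eq.~(\ref{height}), the mean error is $O(Q)$. When $\zeta\le n$ we use $|\chi|\le CuT$ and Eq.~(\ref{sparse}). The left side of Eq.~(\ref{mirror}) is therefore
\[
E[X_\tau-\bar X_\tau]+O(Q).
\]

The first term does not depend on $A$, so we may evaluate it at $A=\emptyset$. In that case the left side is $y-y'+O(Q)$. This follows from $\chi_j(\cdot,\emptyset)=0$, Eq.~(\ref{duhamel}) with $B=\emptyset$ and $\tau=j$, and Eq.~(\ref{contact1}). We have shown
\begin{equation}\label{recursion}
\mathcal D(\lambda)\le Cu\Lambda_0\bigl[1+\mathcal D(\lambda+3\kappa)\bigr],\qquad 0\le\lambda\le\Lambda-2\kappa .
\end{equation}

The prefactor is below $1/e$, and $\mathcal D\le2T$ always. Iterating $J=\lceil L\rceil+1$ times gives $\mathcal D(\Lambda-3\kappa J)\le Cu\Lambda_0$. For $\|A\|\le\Lambda-4\kappa J$, Eq.~(\ref{duhamel}) with $B=\emptyset$ and Eq.~(\ref{contact2}) with $\tau=j$ then give $|\chi_j(x,A)|\le Cu\Lambda_0\sqrt j$. For $C_3$ large we conclude that
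\begin{equation}
H(n/2,\Lambda)\quad\text{implies}\quad H(n,\Lambda-4\kappa J).
\end{equation}
Choose $C_2$ so that $\Lambda_0\ge4\kappa J\log_2T+3\kappa$. Induction gives $H(T,3\kappa)$, and the estimates of (i) and (iii) hold with $n=T$ and $A=\emptyset$.

(vi) Given $t$, take the smallest admissible $T\ge t$, so that $L\le C\ln t$. The martingale $m_{t-s}(X_s,V_s)$ runs from $0$ to $X_t$. Its increments have conditional variance $1+O(u^2+D+D^2)$, where $D=D_{t-s-1}(V_s)$. We have $D\le\delta$ outside an event of probability $T^{-2}$, and $D\le CuT$ always. Summing the variances proves Eq.~(\ref{swR}).

The coupling statement follows from Eq.~(\ref{couple}), since $\delta'\le Cu^{1/4}$. The event $\zeta\le T$ adds at most $C\sqrt u$ by the Cauchy--Schwarz inequality, because the number of unequal steps has second moment at most $CuT^2$.

Finally, $S(t)$ counts the times $s\le t$ after which the walk does not return to $X_s$ by time $t$. Let $j=\lceil1/u\rceil$. Each step has relative entropy at most $Cu^2$ with respect to a uniform step. By Pinsker's inequality, the law of the $j$ steps after $s$ is within $C\sqrt u$ of the ordinary one in total variation. A return later than $s+j$ matters only if $j<T$. By (iii), its probability is at most
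\[
CE(1+|Y_j-Y_0|)^{-1}+C\sqrt u+T^{-2}\le C\sqrt u ,
\]
and the same bound holds for the ordinary walk. Summing over $s$ proves Eq.~(\ref{swS}) and completes (A).

\bigskip

We now prove (B). The underlying picture is the quasistatic one of Refs.~\cite{Sapoz,OBHB,FGP}: the walker spreads evenly over the cluster, which then grows as in the Eden model. The task is to show that the growth does not spoil this uniformity. We use electrical potentials, as was done for cylinders in Ref.~\cite{KSS}, and a telescoping sum over insertions, an idea applied to exit times in Ref.~\cite{BP}. The facts on resistor networks can be found in Ref.~\cite{LP}.

Put $\beta=e^u$ and pass to continuous time. Let $\ell(x)$ be the time spent so far at $x$. The walker jumps to each visited neighbor at rate one. It jumps from $x$ to an unvisited neighbor $y$ when $\ell(x)$ reaches $\beta\xi_{xy}$, and we then call $x$ the parent of $y$. Such discoveries occur at rate $1/\beta$ per bond, so the sequence of jumps is the \textit{SATW}. We condition on the weights $\xi$ and use $\theta=\ell(0)/\beta$ as a clock. We shall prove that, with probability tending to one and uniformly in $x$ and $\theta\le2r$,
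\begin{equation}\label{profile}
\ell(x)/\beta=[\theta-\mu(x)]_++o(r),\qquad\text{and}\qquad \mu(x)\le\theta+o(r)\ \text{ if $x$ is visited}.
\end{equation}

This implies (B). The total jump rate is at most $2d$, and it equals $2d$ once all neighbors are visited. By Eq.~(\ref{profile}), this is the case during all but $o(\beta r)$ of the time spent at any site. The integrated jump rate is therefore
\[
2d\beta\int[\theta-\mu(x)]_+\,dx+o(t)=t(\theta/r)^{d+1}+o(t).
\]
The number of jumps differs from it by a martingale of size $O(\sqrt t)$. Step $t$ thus occurs at $\theta=r+o(r)$, which gives the shape and $S(t)$. Weighting each jump by $|x|^2$ gives the second line of Eq.~(\ref{collapsed}).

To prove Eq.~(\ref{profile}), regard every bond between visited sites as a unit resistor. Let a unit current enter at a visited site $z$, the source, and leave at the origin. The voltage $v$, with $v(0)=0$, lies between $0$ and the resistance $\mathcal R=v(z)$. We allow the source to move at discoveries, and write $\ell^*$ for the time spent at the current source. Between discoveries the generator applied to $v$ is $\mathbf 1_0-\mathbf 1_z$. Hence, as long as $|\lambda|\mathcal R\le1/2$,
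\begin{equation}
[1+\lambda v(X)]\,\exp\left[\int\frac{\lambda\,d\ell^*}{1+\lambda\mathcal R}-\lambda\ell(0)\right]\prod_{\text{discoveries}}\frac{1+\lambda v^-}{1+\lambda v^+}
\end{equation}
is a positive local martingale. Here $v^-$ and $v^+$ are the values of $v(X)$ just before and after a discovery, so the product cancels the jumps at those times.

Suppose $\mathcal R\le\bar{\mathcal R}$, and take $\lambda=\pm\varepsilon/\bar{\mathcal R}$ with $\varepsilon\le1/2$. For $b\ge1$, the maximal inequality keeps both martingales below $e^b$ with probability at least $1-3e^{-b}$. Taking logarithms, we obtain on this event
\begin{equation}\label{clock}
|\ell^*-\ell(0)|\le\varepsilon\ell(0)+Cb\bar{\mathcal R}/\varepsilon+CZ,\qquad Z=\sum_{\text{discoveries}}|v^+-v^-| .
\end{equation}
The same holds for increments counted from any stopping time.

To bound $Z$, carry out each discovery in three stages. First attach the new site to its parent. This changes no voltage, and the new site receives the voltage of its parent. Next insert its other bonds to the cluster, one at a time. Let $g_e$ and $\mathcal R_e$ be the voltage and the resistance between the ends of $e$ just before its insertion. Afterwards $e$ carries the current $g_e/(1+\mathcal R_e)$. The voltage changes by at most $|g_e|$ at every site, and $\mathcal R$ falls by $g_e^2/(1+\mathcal R_e)$. Finally move the source along bonds of the cluster. Each move changes $v$ and $\mathcal R$ by at most one. Thus
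\begin{equation}\label{Z}
Z\le\sum_e|g_e|+(\text{number of moves of the source}).
\end{equation}

Consider the first case of (B), where $r^d=o(\beta^2)$ and in particular $r=o(\beta)$. Put $a=1/(4de)$. A sum of $j$ weights is below $aj$ with probability at most $(aj)^j/j!\le(4d)^{-j}$. Hence
\begin{equation}\label{paths}
P(\text{some self-avoiding path of $j$ steps from a given site has weight}<aj)\le2^{-j}.
\end{equation}
Let $n=\lceil3r/a\rceil$, and assume there is no such path of $n$ steps from the origin. Stop the walk when $\theta=2r$ or when a site with $n$ ancestors is discovered. Until then the cluster has at most $Cr^d$ bonds, $\mathcal R\le n$, and $\mathcal R_e\le2n$.

Fix a self-avoiding path $\gamma$ of at most $n$ steps from the origin. Place the source at the end of its longest initial segment of visited sites. The resistance $\mathcal R$ starts at zero and rises by at most $n$ in total, so $\sum_eg_e^2/(1+\mathcal R_e)\le n$. By Eq.~(\ref{Z}) and the Cauchy--Schwarz inequality,
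\[
Z\le n+\bigl[Cr^d\,n(1+2n)\bigr]^{1/2}=o(\beta r).
\]
Apply Eq.~(\ref{clock}) with $b=n\ln(4d)$ and $\varepsilon=(r/\beta)^{1/2}$. There are at most $2(2d)^n$ paths. With probability tending to one, $\ell^*/\beta=\theta+o(r)$ for all of them at once.

If $\gamma$ is the line of ancestors of a visited site $x$, then $\ell^*/\beta$ equals the weight of $\gamma$ plus $\ell(x)/\beta$. So $\ell(x)/\beta\le\theta-\mathcal T(0,x)+o(r)$. Also, no site acquires $n$ ancestors before $\theta=2r$, since $an\ge3r$. Conversely, if $\mathcal T(0,x)\le2r$, an optimal path to $x$ has fewer than $n$ steps. The source leaves a site of this path at the latest when the time spent there reaches $\beta$ times the weight of the next bond. Thus $\ell^*/\beta\le\mathcal T(0,x)+\ell(x)/\beta$. These two bounds and the shape theorem prove Eq.~(\ref{profile}).

\bigskip

It remains to treat $d=2$ with $\beta^{1/2}\le r\le\beta^K$. Here the Cauchy--Schwarz bound on $Z$ is too crude. We show instead that uniform clocks keep the boundary nearly flat, and that a nearly flat boundary keeps the clocks uniform. Constants may now depend on $K$. Put
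\[
\epsilon=\beta^{-1/200},\qquad W=\epsilon^{-4},\qquad \eta=1/(10K).
\]

Kesten~\cite{Kesten} proved that $\mathcal T(0,x)$ deviates from its mean by more than $\lambda|x|^{1/2}$ with probability at most $Ce^{-c\lambda}$, for $\lambda\le c|x|$. Alexander~\cite{Alexander} proved that the mean is $\mu(x)+O(|x|^{1/2}\ln|x|)$. We use these results for $|x|\ge1/\epsilon$, and the bound $\xi_e\le\ln^2\beta$ at shorter distances. With probability tending to one,
\[
|\mathcal T(x,y)-\mu(x-y)|\le\epsilon|x-y|+\epsilon^{-2}\qquad\text{for }|x|,|y|\le r^2 .
\]
By Eq.~(\ref{paths}), we may also assume that every self-avoiding path of $j\ge\ln^2\beta$ steps starting in this region has weight at least $aj$.

Stop the walk when $\theta=2r$, or when equality is first attained in
\begin{equation}\label{uniform}
\bigl|[\ell(z)]_I/\beta-[\theta]_I\bigr|\le\epsilon\,(1+[\theta]_I).
\end{equation}
Here $z$ is any visited site, $I$ is any time interval after its discovery, and $[\,\cdot\,]_I$ is the increment over $I$. The following steps refer to times up to this stop.

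(i) Let $\theta(x)$ be the clock reading when $x$ is discovered. By Eq.~(\ref{uniform}), accumulating time $\beta\xi_e$ at a site takes clock time $\xi_e+O(\epsilon+\epsilon\xi_e)$. Summing along optimal paths and along lines of ancestors gives
\begin{subequations}\label{metric}
\begin{align}
&y\text{ is visited once }\ \theta\ge\theta(x)+\mu(y-x)+C(\epsilon|y-x|+\epsilon^{-2}),\label{metrica}\\
&\theta(x)-\theta(x')=\mu(x-x')+O(\epsilon|x-x'|+\epsilon^{-2})\quad\text{if $x'$ is an ancestor of $x$}.\label{metricb}
\end{align}
\end{subequations}
Likewise, the $j$th ancestor $z_j$ of $z$ satisfies $\theta(z)-\theta(z_j)\ge cj$ for $j\ge W$. Hence the cluster has radius at most $Cr$. By Eq.~(\ref{metrica}), a disc of radius $cj$ about $z_j$ is completely visited before $z$ is discovered. We can pass from $z_W$ to the origin through $O(\ln r)$ overlapping discs of this kind, each with resistance $O(\ln r)$. Therefore $\mathcal R\le2W$ for every source.

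(ii) Let $p_x$ be the linear form with $p_x\le\mu$ and $p_x(x)=\mu(x)$, and put $\hat x=x/\mu(x)$. For a visited site $x$ and $\epsilon^{-3}\le s\le\mu(x)$, let $x^s$ be its most recent ancestor with $\mu(x-x^s)\ge s$. We claim that, uniformly,
\begin{equation}\label{straight}
x^s=x-s\hat x+o(s).
\end{equation}
Let $x'$ be an earlier ancestor with $s\ge\sqrt\epsilon\,\mu(x-x')$. By Eq.~(\ref{metricb}),
\[
\mu(x-x^s)+\mu(x^s-x')\le\mu(x-x')+o(s).
\]
This implies $p_{x-x'}(x-x^s)\ge\mu(x-x^s)-o(s)$. Since $\mathcal B$ is strictly convex~\cite{OAI}, the directions of $x-x^s$ and $x-x'$ differ by $o(1)$. Starting with $x'=0$, we reach any $s$ in at most $400K+1$ such comparisons. This proves Eq.~(\ref{straight}).

For a small fixed $\omega>0$ and $y\ne0$, define
\[
\Gamma_y=\{x:\ |x-y|\ge W,\ \ p_y(x-y)\ge\omega|x-y|\}.
\]
This is an outward wedge of opening $\pi-O(\omega)$ with its tip removed. We claim:
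\begin{equation}\label{wedge}
\text{if }x\in\Gamma_y\text{ is visited, then $y$ is visited and }\theta(y)<\theta(x)-1 .
\end{equation}
Convexity gives $p_x(x-y)\ge\mu(x)-\mu(y)\ge\omega|x-y|$. Take $s=\min\{M|x-y|,\mu(x)\}$ with $M$ large and fixed. Then
\[
\mu(y-x+s\hat x)\le s-\omega|x-y|/2\le[1-\omega/(2M)]\,s .
\]
This is immediate if $s=\mu(x)$. Otherwise it follows from the $C^1$ property~\cite{OAI}, by expanding $\mu$ about $s\hat x$. Equations~(\ref{metric}) and (\ref{straight}) now give Eq.~(\ref{wedge}).

We need two consequences. Call a period in which $\theta$ runs from one integer to the next a \textit{window}. Every wedge contains one of the four axis directions. Fix such a direction and a lattice line parallel to it. By Eq.~(\ref{wedge}), the sites of this line that are discovered in one window, and whose wedges contain that direction, lie within distance $W$ of each other. So at most $CWs$ sites are discovered per window in any disc of radius $s\ge1$.

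Second, two visited neighbors $x,\tilde x$ of a new site are already joined by a path of length at most $CW$. Indeed, Eq.~(\ref{straight}) puts $x^W$ and $\tilde x^W$ in a common visited disc; if $\mu(x)$ or $\mu(\tilde x)$ is below $W$, go through the origin. Every inserted bond thus closes a cycle of length at most $CW$, and $\mathcal R_e\le CW$. It splits a face of the planar network in two, one of which lies inside this cycle. By induction, all bounded faces have diameter at most $CW$.

(iii) Consider the network just after a bond $e$ at the new site $y$ is inserted. Run a random walk on its faces, crossing a uniformly chosen bond at each step and absorbed at the outer face $O$. Call $y$ and the unvisited sites \textit{exposed}. Their wedges are unvisited by Eq.~(\ref{wedge}). Let $\mathcal L$ be the set of bounded faces whose closure contains an exposed site. All other bounded faces are unit squares.

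Each $f\in\mathcal L$ has degree at most $CW^2$. It is joined to $O$ by a dual path of length at most $CW$, and each bond is crossed by at most $CW^2$ of these paths. For any function $F$ on faces with $F(O)=0$, the Cauchy--Schwarz inequality gives
\[
\sum_{f\in\mathcal L}\deg(f)F(f)^2\le CW^5\sum_{\text{bonds}}(\nabla F)^2 .
\]
The absorbed walk, watched only on $\mathcal L$, therefore has spectral radius at most $1-cW^{-5}$. It visits $\mathcal L$ more than $W^6$ times with probability at most $Cre^{-cW}\le r^{-2}$.

Between visits it is an ordinary planar walk, which starts within $CW$ of a wedge and must avoid it. For Brownian motion, the probability of increasing the distance from the apex by a factor $M$ while avoiding the wedge is at most $CM^{-1+O(\omega)}$. Apply the invariance principle on successive scales, with $M$ large and $\omega$ small. An excursion then travels distance $s$ with probability at most $C(W/s)^{1-\eta}$. To cover distance $s$ in $W^6$ excursions, one of them must cover $s/W^6$. Starting in $\mathcal L$, we obtain
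\begin{equation}\label{reach}
P(\text{the walk reaches distance $s$ before }O)\le CW^{13}s^{-1+\eta}.
\end{equation}

Let $\psi$ be the voltage in the dual network for a unit current between the two faces bordering $e$, with $\psi(O)=0$. It is a difference of two Green functions. At a face $f$, each equals a hitting probability of $f$ times the dual resistance from $f$ to $O$. That resistance is at most $C\ln r$, since the dual network is a contraction of the square lattice. Equation~(\ref{reach}) gives $|\psi|\le CW^{14}s^{-1+\eta}$ at distance $s$ from $y$.

The unit current from a source $z$ to the origin is the unit flow along the line of ancestors of $z$, minus its orthogonal projection on the circulations. Circulations are gradients of functions on faces, and the projection of the unit flow along $e$ is $\pm\nabla\psi$. Since the projection is symmetric, the current through $e$ is, up to sign, the sum of the jumps of $\psi$ across the bonds $z_jz_{j+1}$.

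Suppose $|z-y|\ge CW$. For $j<W$, each jump is at most $CW^{14}|z-y|^{-1+\eta}$. For $j\ge W$, the function $\psi$ is harmonic in the visited disc about $z_j$, whose inner half is at distance at least $c|z-y|$ from $y$. The gradient estimate for lattice harmonic functions~\cite{LL} gives an extra factor $C/j$. Summing over $j$ and multiplying by $1+\mathcal R_e$, we find
\begin{equation}\label{voltage}
|g_e|\le CW^{16}|z-y|^{-1+\eta}.
\end{equation}
For $|z-y|<CW$ this holds because $|g_e|\le\mathcal R\le2W$.

(iv) Keep the source fixed at $z$. By Eqs.~(\ref{Z}), (\ref{voltage}) and the count in (ii), one window contributes
\[
Z\le CW^{17}r^\eta\le\beta^{1/2}.
\]
Apply Eq.~(\ref{clock}) from the start of the window or the discovery of $z$, whichever is later, with $\varepsilon=\epsilon^2$, $\bar{\mathcal R}=2W$ and $b=\ln^2\beta$. With probability tending to one, the clock difference is at most $2\epsilon^2\beta$ for all $O(r^3)$ choices of site and window. Hence Eq.~(\ref{uniform}) holds with $C\epsilon^2$ in place of $\epsilon$. Equality is never attained, and the walk is stopped only at $\theta=2r$. Equations~(\ref{uniform}) and (\ref{metric}) now give Eq.~(\ref{profile}), which completes (B).

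\bigskip

Finally we compare with the scaling theory of Ref.~\cite{OBHB}, where collapse sets in at a crossover time $t_\xi=|u-u_{\mathrm c}|^{-\alpha}$. If $u_{\mathrm c}$ were zero in $d=3$, the ratio $\langle R^2\rangle/t$ would be small at a large multiple of $u^{-\alpha}$. Equation~(\ref{swR}) excludes this for every $\alpha$, so that scaling form can hold in $d=3$ only with $u_{\mathrm c}>0$. Without a scaling assumption, our results do not prove that $u_{\mathrm c}$ is positive or finite, since both time windows are finite at fixed $u$. They also leave the critical exponents undetermined.

\end{document}
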